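\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Pointed Castelnuovo numbers via theta classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Tarasca found a closed formula for the number of linear series on a general curve which attain a given vanishing sequence at some point, when the adjusted Brill-Noether number is $-1$. We give a short proof. Up to one correction term, the entries of the determinant computing this number are powers of theta classes, and the top intersections of these classes are sums of squares. This replaces the interpolation argument and the seven polynomial verifications of the original proof. As a complement, we check that every solution has multiplicity one.
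\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g$. The variety $G^r_d(C)$ parametrizes the {\it linear series} $\ell=(L,V)$ of type $\mathfrak{g}^r_d$, where $L$ is a line bundle of degree $d$ and $V\subset H^0(L)$ has dimension $r+1$. Its expected dimension is $\rho(g,r,d):=g-(r+1)(g-d+r)$. When this number is zero and $C$ is general, the points of $G^r_d(C)$ were counted by Castelnuovo, with a method made rigorous by Griffiths and Harris \cite{GH}.

\vskip 4pt

The orders to which the non-zero sections in $V$ vanish at a point $p$ form the {\it vanishing sequence} $a^\ell(p)$. To a sequence $a: 0\leq a_0<\cdots<a_r\leq d$ one attaches the {\it adjusted Brill-Noether number} $\rho(g,r,d,a):=\rho(g,r,d)-\sum_i(a_i-i)$. Suppose that $C$ is general of genus $g\geq 2$. By \cite[Theorem 0.1]{Fa}, which builds on \cite{EH89},
\begin{equation}\label{bound}
\rho\bigl(g,r,d,a^\ell(p)\bigr)\geq -1 \qquad\text{for all } (p,\ell)\in C\times G^r_d(C).
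\end{equation}
Equality occurs for only finitely many $p$, because the left-hand side is non-negative on a general pointed curve \cite[Theorem 1.1]{EH87}. Farkas and Tarasca enumerated the cases of equality. To state their result, let $e_0,\dots,e_r$ be the standard basis of $\ZZ^{r+1}$, agree that $1/n!=0$ for $n<0$, and put
\[
F(m):=\frac{\prod_{0\leq i<k\leq r}(m_k-m_i)}{\prod_{i=0}^r m_i!}\qquad\text{for } m\in\ZZ^{r+1}.
\]

\begin{thm}[{\cite[Theorem 1]{FT}}]\label{main}
Let $g\geq 2$, let $a: 0\leq a_0<\cdots<a_r\leq d$ satisfy $\rho(g,r,d,a)=-1$, and set $b_i:=g-d+r+a_i$. A general curve $C$ of genus $g$ carries exactly
\begin{equation}\label{formula}
n_{g,r,d,a}:=g!\sum_{0\leq i<k\leq r}\Bigl((a_k-a_i)^2-1\Bigr)F(b-e_i-e_k)
\end{equation}
pairs $(p,\ell)\in C\times G^r_d(C)$ with $a^\ell(p)=a$.
\end{thm}

For pencils with $a=(0,2d-g)$ the sum has a single term,
\[
n_{g,1,d,a}=\bigl((2d-g)^2-1\bigr)(2d-g)\frac{g!}{d!\,(g-d)!},
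\]
a number found by Harris and Mumford \cite[Theorem B]{HM}. Existence questions for higher $r$ were studied by Lehman \cite{Le}. Applications of (\ref{formula}) to divisor classes can be found in \cite{FT} and \cite{Ta}.

\vskip 4pt

The argument of \cite{FT}, the only earlier proof known to us, realizes the pairs as a degeneracy locus in $C\times\Pic^d(C)$ and expands the corresponding determinant. The outcome does not resemble (\ref{formula}). The two expressions are matched by rewriting them in symmetric polynomials, bounding their degrees in $r$, and comparing them for each of $r=1,\dots,7$.

We take the degeneracy locus from \cite{FT}, but write its Chern classes in terms of the pull-backs $\theta_i$ of the theta class under the maps $(p,L)\mapsto L(-a_ip)$. The determinant then splits into two parts. A one-line intersection computation shows that the first gives the terms $(a_k-a_i)^2$ in (\ref{formula}). A column operation shows that the second gives the terms $-1$. Thus the formula is obtained directly, for all $r$ at once, and need not be known in advance.

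\vskip 4pt

This is carried out in \S\ref{count}, which replaces the whole of the proof in \cite{FT}. Like that proof, it computes the length of the degeneracy scheme. In \S\ref{reduced} we add a point not discussed in \cite{FT}: known results on limit linear series imply that this scheme is reduced, so that (\ref{formula}) counts distinct pairs.

\section{Counting special points with theta classes}
\label{count}

Let $C$, $a$ and $b$ be as in Theorem \ref{main}, and write $s:=g-d+r$, so that $b_i=s+a_i$. The hypothesis $\rho(g,r,d,a)=-1$ reads
\begin{equation}\label{size}
\sum_{i=0}^r(b_i-i)=g+1.
\end{equation}
Since $b_r-r\leq g$, it forces $r\geq1$.

\vskip 4pt

Choose a reduced divisor $D$ of large degree on $C$, and a Poincar\'e bundle $\mathcal{L}$ on $C\times\Pic^d(C)$ which is trivial on some slice $\{q\}\times\Pic^d(C)$. They determine maps of vector bundles
\[
\E\rightarrow\Q_r\twoheadrightarrow\cdots\twoheadrightarrow\Q_0
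\]
on $C\times\Pic^d(C)$, where $\E$ and $\Q_i$ have fibres $H^0(L(D))$ and $H^0\bigl(L(D)/L(-a_ip)\bigr)$ at $(p,L)$. The kernel of $\E\to\Q_i$ at this point is $H^0(L(-a_ip))$. Consider the determinantal scheme
\[
Z:=\bigl\{(p,L)\ :\ h^0(L(-a_ip))\geq r+1-i\ \text{ for } i=0,\dots,r\bigr\}.
\]
By Lemma \ref{points} below, $Z$ is finite and its points are the pairs to be counted. If $b_0<0$, then $Z$ is empty by the same lemma, and every term of (\ref{formula}) vanishes. So we assume $b_0\geq0$.

We use the determinantal formula for flags of bundles (\cite{KL}, \cite[Theorem 10.1]{Fu}). It applies to any chain of bundles as above on a smooth variety for which the numbers $b_i=\rk\Q_i-\rk\E+r+1$ satisfy $0\leq b_0<\cdots<b_r$. It states that the scheme $Z$ on which $\dim\ker(\E\to\Q_i)\geq r+1-i$ for all $i$, if empty or of pure codimension $\sum_i(b_i-i)$, has class
\begin{equation}\label{class}
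[Z]=\det\bigl(c_{b_i-j}(\Q_i-\E)\bigr)_{0\leq i,j\leq r}.
\end{equation}
In our case the two definitions of $b_i$ agree, and the codimension is correct by (\ref{size}).

\vskip 4pt

Let $\eta$ and $\theta$ be the pull-backs of the point class of $C$ and of the theta class of $\Pic^d(C)$. By \cite[\S VIII.2]{ACGH}, we have $c(\E)=e^{-\theta}$ and $c_1(\mathcal{L})=d\eta+\gamma$, where
\[
\eta^2=\eta\gamma=\gamma\theta^g=\theta^{g+1}=0,\qquad \gamma^2=-2\eta\theta,\qquad \int\eta\theta^g=g!.
\]
Hence, for any $g+1$ numbers $t_0,\dots,t_g$,
\begin{equation}\label{squares}
\int\prod_{\alpha=0}^g\bigl(\theta+t_\alpha\gamma+gt_\alpha^2\eta\bigr)
=g!\Bigl(g\sum_\alpha t_\alpha^2-2\sum_{\alpha<\beta}t_\alpha t_\beta\Bigr)
=g!\sum_{\alpha<\beta}(t_\alpha-t_\beta)^2.
\end{equation}
This suggests expressing (\ref{class}) through the classes
\[
\theta_i:=\theta+a_i\gamma+ga_i^2\eta,\qquad\text{for which}\qquad
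e^{\theta_i}=e^\theta\bigl(1+a_i\gamma+ga_i^2\eta-a_i^2\eta\theta\bigr).
\]

The subbundle of $\Q_i$ with fibre $H^0(L/L(-a_ip))$ is filtered by order of vanishing at $p$, with quotients $\mathcal{L}\otimes K_C^{k}$ for $0\leq k<a_i$. The remaining quotient, with fibre $H^0(L(D)/L)$, is a sum of topologically trivial line bundles. Therefore
\begin{align*}
c(\Q_i-\E)&=e^\theta\prod_{k=0}^{a_i-1}\Bigl(1+\gamma+\bigl(d+k(2g-2)\bigr)\eta\Bigr)\\
&=e^\theta\Bigl(1+a_i\gamma+a_id\,\eta+a_i(a_i-1)(g-1-\theta)\eta\Bigr)\\
&=e^{\theta_i}+a_i\,\eta\,e^\theta\,(\theta+r+1-b_i).
\end{align*}
Taking the part of degree $b_i-j$, we find that the entries of (\ref{class}) are
\begin{equation}\label{entry}
c_{b_i-j}(\Q_i-\E)=\frac{\theta_i^{\,b_i-j}}{(b_i-j)!}+(r-j)\,a_i\,\frac{\eta\,\theta^{\,b_i-j-1}}{(b_i-j-1)!}.
\end{equation}

For $j\geq0$, let $v_j$ and $w_j$ be the column vectors with entries $1/(b_i-j)!$ and $a_i/(b_i-j-1)!$ respectively, where $0\leq i\leq r$. Substitute (\ref{entry}) into (\ref{class}) and use linearity in the columns. Since $\eta^2=0$ and $\eta\theta_i=\eta\theta$, we get $\deg[Z]=S_1+S_2$, where
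\[
S_1:=\int\det\biggl(\frac{\theta_i^{\,b_i-j}}{(b_i-j)!}\biggr),\qquad
S_2:=g!\sum_{j=0}^{r-1}(r-j)\det(v_0,\dots,v_{j-1},w_j,v_{j+1},\dots,v_r).
\]
To evaluate these, note that for all $m\in\ZZ^{r+1}$
\begin{equation}\label{vdm}
F(m)=\det\biggl(\frac{1}{(m_i-j)!}\biggr)_{0\leq i,j\leq r}.
\end{equation}
This is Vandermonde's identity, because $1/(m_i-j)!=m_i(m_i-1)\cdots(m_i-j+1)/m_i!$.

\vskip 4pt

We begin with $S_1$. If $m_0+\cdots+m_r=g+1$, then (\ref{squares}), with each $a_i$ repeated $m_i$ times, gives
\[
\int\prod_{i=0}^r\frac{\theta_i^{\,m_i}}{m_i!}=g!\sum_{i<k}(a_k-a_i)^2\,\frac{m_im_k}{m_0!\cdots m_r!}.
\]
(Both sides are zero if some $m_i$ is negative.) By (\ref{size}), we may take $m_i=b_i-\sigma(i)$ for any permutation $\sigma$ of $\{0,\dots,r\}$. Summing over $\sigma$ with signs, and using $m_i/m_i!=1/(m_i-1)!$ and (\ref{vdm}), we obtain
\[
S_1=g!\sum_{i<k}(a_k-a_i)^2\,F(b-e_i-e_k).
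\]

We turn to $S_2$. From $a_i=(b_i-j-1)+(j+1-s)$ we get $w_j=v_{j+2}+(j+1-s)v_{j+1}$. For $j\leq r-2$ this is a combination of other columns, so only $j=r-1$ contributes, and
\[
S_2=-g!\,\det(v_0,\dots,v_{r-2},v_r,v_{r+1}).
\]
By linearity in the columns, the last determinant is the coefficient of $t^2$ in
\[
\det(v_0+tv_1,\ v_1+tv_2,\ \dots,\ v_r+tv_{r+1}),
\]
since every other choice of two shifted columns produces a repetition. Computing the same coefficient by linearity in the rows and (\ref{vdm}), we obtain
\[
S_2=-g!\sum_{i<k}F(b-e_i-e_k).
\]
Thus $Z$ has length $S_1+S_2=n_{g,r,d,a}$.\hfill$\square$

\vskip 8pt

It remains to supply the description of $Z$ used at the start.

\begin{lem}\label{points}
The map $(p,(L,V))\mapsto(p,L)$ is a bijection from the set of pairs with $a^\ell(p)=a$ to the set of points of $Z$. This set is finite, and it is empty if $b_0<0$.
\end{lem}

\begin{proof}
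The map clearly takes values in $Z$. Let $(p,L)\in Z$. The $r+1$ largest vanishing orders of $H^0(L)$ at $p$ form the vanishing sequence of a $\mathfrak{g}^r_d$. This sequence is termwise at least $a$, hence equal to $a$ by (\ref{bound}). So $h^0(L(-a_ip))=r+1-i$ for all $i$, and $V=H^0(L(-a_0p))$ is the unique subspace with vanishing sequence $a$. Riemann-Roch gives $b_i-i=h^1(L(-a_ip))$, and in particular $b_0\geq0$.

As recalled after (\ref{bound}), only finitely many $p$ occur. For fixed $p$, the effective divisors $E$ with $(p,\mathcal{O}_C(E+a_rp))\in Z$ form a projective variety, which maps onto the fibre of $Z$ over $p$. No such $E$ contains $p$, since $a_r$ is the largest vanishing order. This variety therefore lies in a symmetric power of the affine curve $C\setminus\{p\}$, and so it is finite.
\end{proof}

\section{Reducedness of the scheme of special points}
\label{reduced}

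To pass from the length of $Z$ to the number of its points, we show that $Z$ is reduced. By the proof of Lemma \ref{points}, the kernel of $\E\to\Q_0$ restricted to $Z$ is a subbundle of rank $r+1$. It identifies $Z$ with the subscheme of $C\times G^r_d(C)$ defined by $a^\ell(p)\geq a$. Following an idea of Eisenbud and Harris \cite{EH87,EH89}, we test this scheme on curves with a tail of genus two. We quote three results.

\begin{itemize}
\item[(a)] \cite[Theorem 1.2]{EH89}. For $\rho(g,r,d,a)=-1$, the pointed curves carrying a $\mathfrak{g}^r_d$ with vanishing at least $a$ form a proper closed subset $\M^r_{g,d}(a)\subset\M_{g,1}$, with at most one divisorial component.

\item[(b)] \cite[Theorem 1.1]{COP}. Let $(X,x,p)$ be a general two-pointed curve of genus $h$, let $a'$ be a second vanishing sequence, and put $\mu_i:=a_i+a'_{r-i}+h-d$. The scheme $G_X(a')$ of series $\mathfrak{g}^r_d$ with vanishing at least $a'$ at $x$ and at least $a$ at $p$ is non-empty if and only if $\sum_i\max\{\mu_i,0\}\leq h$. It is then reduced, of pure dimension $\rho_X(a'):=h-\sum_i\mu_i$.

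\item[(c)] \cite[Theorem 3.3]{EH86}, \cite[\S\S5--6]{Os}. Let $B$ be the base of a versal deformation of a stable pointed curve with two smooth components and one node. The linear series and limit linear series with vanishing at least $a$ at the marked point form a scheme $\G_B$, proper over $B$ and compatible with base change, whose components have dimension at least $\dim B+\rho(g,r,d,a)$. Over the nodal curves, its refined locus is the disjoint union, over complementary vanishing sequences at the node, of the products of the schemes of the two aspects.
\end{itemize}

\vskip 4pt

Consider first a general curve $Y$ of genus two, and put $u_i:=\min\{2i,i+2\}$. By Clifford's theorem and Riemann-Roch, a series of dimension $i$ on a curve of genus at least two has degree at least $u_i$. Hence the vanishing sequence of a series $\ell\in G^r_d(Y)$ at any point $y$ is at most $u^c:=(d-u_r,\dots,d-u_0)$. As $\rho(2,r,d,u^c)=-1$, no other vanishing sequence on $Y$ has negative adjusted Brill-Noether number. The sequence $u^c$ occurs precisely when $y$ is a Weierstrass point and $\ell=|u_ry|+(d-u_r)y$, so the corresponding scheme $Z_Y$ has six points. Here $b=(0,\dots,r-2,r,r+2)$, only $(i,k)=(r-1,r)$ contributes to (\ref{formula}), and by \S\ref{count} the length of $Z_Y$ is $2!\cdot3=6$. Thus $Z_Y$ is reduced, which settles the case $g=2$.

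\vskip 4pt

Now let $g\geq3$. We may assume that $Z$ is non-empty, so that $d\geq u_r$. The integers $\lambda_i:=b_i-i$ are non-negative and non-decreasing, with sum $g+1$. Since $\lambda_r\leq g$, we have $\lambda_{r-1}\geq1$. Also $\lambda_r\geq2$: otherwise $r\geq g$ and $\lambda_{r-g}=1$, and for $(p,L)\in Z$ the bundle $L(-a_{r-g}p)$ would be special with $g+1$ independent sections. Apply (b) with $h=g-2$ and $a'=u:=(u_0,\dots,u_r)$. The numbers $\mu_i$ are $\lambda_0,\dots,\lambda_{r-2},\lambda_{r-1}-1,\lambda_r-2$. They are non-negative with sum $g-2$, so $G_X(u)$ is non-empty, finite and reduced.

Let $X_y$ be the curve obtained by gluing $y\in Y$ to $x\in X$, with marked point $p$. Any crude or refined limit series $\{\ell_Y,\ell_X\}$ on $X_y$ with vanishing at least $a$ at $p$ satisfies
\[
\rho\bigl(2,r,d,a^{\ell_Y}(y)\bigr)+\rho_X\bigl(a^{\ell_X}(x)\bigr)\leq\rho(g,r,d,a)=-1,
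\]
with equality exactly when it is refined. The first summand is at least $-1$, and the second is at least $0$ by (b). So the series is refined, with vanishing sequences $u^c$ and $u$ at the node.

Fix a Weierstrass point $y_0\in Y$. Let $B$ be the base of the versal deformation of $(X_{y_0},p)$, and let $T\subset B$ be the smooth curve germ parametrizing the $X_y$ with $y$ near $y_0$. By (c), the restriction of $\G_B$ to $T$ is the part of $Z_Y\times G_X(u)$ supported over $y_0$, which is non-empty, finite and reduced. At each of its points, the maximal ideal of $\G_B$ is therefore generated by the $\dim B-1$ equations of $T$, while the dimension of $\G_B$ is at least $\dim B-1$. By properness, after shrinking $B$, the scheme $\G_B$ is smooth of dimension $\dim B-1$ and finite over $B$. Its image is a hypersurface which does not contain $T$. The nodal curves form an irreducible hypersurface which does contain $T$, so the image of $\G_B$ meets the locus of smooth curves in a non-empty divisor.

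\vskip 4pt

Finally, let $\G\to\M_{g,1}$ be the universal space of series $\mathfrak{g}^r_d$ with vanishing at least $a$. By the last paragraph and (a), the singular locus of $\G$ has no point over the general point of the unique divisorial component of $\M^r_{g,d}(a)$. Its image thus has codimension at least two in $\M_{g,1}$, and does not dominate $\M_g$. By generic smoothness, the general fibre $Z$ of $\G\to\M_g$ is reduced. Together with \S\ref{count}, this proves Theorem \ref{main}.\hfill$\square$

\end{document}
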